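\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cD}{\mathscr{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sk}{Sk}
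\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}

\title{On the double mirror conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mirror symmetry is expected to be an involution on affine log Calabi--Yau varieties with maximal boundary. We disprove this in every dimension $n\geq 3$, with explicit smooth, simply connected varieties that are not fibres of any Gross--Siebert or Keel--Yu mirror family. The obstruction does not depend on how curves are counted: these varieties have no degeneration to the Stanley--Reisner scheme of a pseudomanifold. We also show that homological mirror symmetry can fail in both directions.
\end{abstract}

\maketitle

\section{Introduction}

A smooth affine variety $U$ is \emph{log Calabi--Yau} (log CY) if it carries a volume form $\Omega$ with at worst simple poles at infinity, whose powers are the only logarithmic pluricanonical forms up to scalars. It has \emph{maximal boundary} if, on a simple normal crossing (snc) compactification, $\dim U$ components of the polar divisor of $\Omega$ meet at a point. Algebraic tori are the basic examples. Mirror symmetry attaches to such a $U$ a family of affine varieties, whose coordinate rings have a basis of \emph{theta functions} indexed by the integral points of the skeleton of $U$.

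Here we ask which varieties are produced by this construction.

\subsection{The double mirror conjecture}
The mirror family was constructed for surfaces by Gross, Hacking and Keel \cite{GHK15a}. In higher dimension it was constructed by Gross and Siebert from punctured Gromov--Witten invariants \cite{GS19,GS22}, and by Keel and Yu from counts of non-Archimedean discs \cite{KY23,KY24}. Its symplectic counterpart is the spectrum of degree zero symplectic cohomology \cite{GP20,Pom21}.

A central expectation of this programme is that mirror symmetry is an involution; see Hacking and Keel \cite{HK18}, and also \cite{HKY20,KY24}. Thus $U$ should be a fibre of the mirror family of its own mirror. We shall only use the following consequence.

\medskip
\noindent\textbf{Double mirror conjecture} (weak form)\textbf{.}
\emph{Every smooth affine log CY variety with maximal boundary is isomorphic to a fibre of the mirror family of some affine log CY variety with maximal boundary.}
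\medskip

\noindent This is the statement that would equip $\OO(U)$ itself with theta functions. For surfaces it is a theorem of Lai and Zhou \cite{LZ22}. For cluster varieties the corresponding statement is Fock--Goncharov duality, which is proved under suitable hypotheses in \cite{GHKK18}.

\subsection{Counterexamples}
For $n\geq3$, let $U_n\subset\A^{2n-1}$ be defined, in coordinates $z,a_1,b_1,\dots,a_{n-1},b_{n-1}$, by
\begin{equation}\label{eq:Un}
\begin{aligned}
a_1^2-1&=(z-2)(b_1^2-1),\\
a_2^2-1&=(z+2)(b_2^2-1),\\
a_jb_j&=z+j \qquad\qquad (3\leq j\leq n-1).
\end{aligned}
\end{equation}

\begin{introthm}[Theorems \ref{thm:examples} and \ref{thm:deformations}]\label{thmA}
The variety $U_n$ is a smooth, rational, simply connected affine log CY $n$-fold with maximal boundary.
\begin{enumerate}
\item It is not isomorphic to a fibre of any mirror family.
\item Let $(X,D)$ be an snc compactification of $U_n$ on which $z$ extends to a morphism to $\PP^1$. No projective snc deformation of $(X,D)$ has interior isomorphic to a fibre of a mirror family.
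\end{enumerate}
\end{introthm}

The dimension bound is sharp by \cite{LZ22}. The term \emph{mirror family} has the broad meaning of Definition \ref{def:mirror}. It includes the families of Gross--Siebert and of Keel--Yu, and allows arbitrary complex numbers as counts of non-constant curves.

We use the intrinsic notion of log CY variety from \cite{GHK15b,KY24}. Part of the literature requires in addition a smooth compactification with snc \emph{anticanonical} boundary. We do not decide the conjecture within that smaller class; see Remark \ref{rmk:scope}.

\subsection{A valuative obstruction}
Keeping only the leading terms in the product of theta functions degenerates any fibre of a mirror family to a union of affine spaces glued along coordinate subspaces. Such a union is a \emph{vertex} in the sense of Definition \ref{def:vertex}. Theorem \ref{thmA} follows from a general obstruction to these degenerations.

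\begin{introthm}[Theorem \ref{thm:criterion}]\label{thmB}
Let $U$ be a smooth affine $n$-fold with a nowhere vanishing logarithmic $n$-form. Suppose that $z\colon U\to\A^1$ has general fibre $(\C^*)^{n-1}$, and that the monodromy around $z=\infty$ acts non-trivially on $H^1$ of the fibre. Then $U$ does not degenerate to a vertex.
\end{introthm}

The components of a vertex define valuations of log discrepancy zero. On the finite cover that splits the torus fibration, those lying over $z=\infty$ become monomial, and the monodromy permutes them. If it moves one of them, a convexity argument shows that the corresponding component is not normal. If it fixes one, that component has too few units to be toric.

\subsection{Homological mirror symmetry}
Write $\mathcal W(U)$ for the split-closed derived wrapped Fukaya category of $U$ over $\C$. Homological mirror symmetry predicts that $\mathcal W(U)$ is the derived category of a mirror, and that the derived category of $U$ is the wrapped Fukaya category of a mirror; see \cite{HK18}, and \cite{HKe22} for surfaces. For $n\geq 3$ set
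\begin{equation}\label{eq:flat}
U_n^\flat=(\C^*)^n/\iota,\qquad \iota(w,x_1,\dots,x_{n-1})=(-w,x_1^{-1},x_2^{-1},x_3,\dots,x_{n-1}).
\end{equation}
The involution $\iota$ is free and preserves the invariant volume form. So $U_n^\flat$ is also a smooth affine log CY variety with maximal boundary.

\begin{introthm}[Corollary \ref{cor:Bside} and Proposition \ref{prop:Aside}]\label{thmC}
Let $n\geq3$.
\begin{enumerate}
\item Neither $\Perf(U_n)$ nor $\Perf(U_n^\flat)$ is equivalent to $\mathcal W(Y\setminus D)$ for a positive pair $(Y,D)$, in the sense of \eqref{para:positive}, with $K_Y+D\sim0$.
\item The category $\mathcal W(U_n^\flat)$ is not equivalent to $\Perf(X)$ for any variety $X$.
\end{enumerate}
\end{introthm}

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and lists the properties of mirror families that we use. Theorem \ref{thmB} is proved in \S\ref{sec:criterion}, Theorem \ref{thmA} in \S\ref{sec:examples}, and Theorem \ref{thmC} in \S\ref{sec:HMS}.

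\section{Preliminaries: log discrepancy, vertices, and mirror families}\label{sec:prelim}

\begin{para}\label{para:discrepancy}
We work over $\C$. Let $\Omega\neq0$ be a rational form of top degree on a variety with function field $K$. The \textbf{log discrepancy} of a divisorial valuation $v=c\cdot\ord_E$ of $K$ is
\[A_\Omega(v)=c\,(1+\ord_E\Omega).\]
The form $\Omega$ is \textbf{logarithmic} if $A_\Omega\geq0$. We use three standard facts; see \cite[Proposition 5.20]{KM98} and \cite[\S5]{JM12}.
\begin{itemize}
\item[(a)] $A_{f\Omega}(v)=A_\Omega(v)+v(f)$ for $f\in K^*$.
\item[(b)] If $v'$ extends $v$ to a finite extension of $K$, then $A_\Omega(v')=A_\Omega(v)$.
\item[(c)] Let $(Y,D)$ be an snc pair, and suppose that $\Omega$ generates $\omega_Y(D)$ at the centre of $v$. Then $A_\Omega(v)\geq0$, with equality if and only if $v$ is monomial in local equations of the components of $D$ at the generic point of a stratum.
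\end{itemize}
\end{para}

\begin{para}\label{para:logCY}
A smooth $n$-fold $U$ is \textbf{log CY} if it has a nowhere vanishing $n$-form $\Omega$ with
\[H^0(Y,m(K_Y+D))=\C\cdot\Omega^{m}\qquad\text{for all } m\geq 1\]
on one, hence on every, snc compactification $(Y,D)$. Let $\Delta$ be the dual complex of the polar divisor of $\Omega$. The cone over $\Delta$ is the \textbf{skeleton} $\Sk(U)$. As a space of valuations it depends only on the function field and on $\Omega$, since it is the zero locus of the log discrepancy. The boundary is \textbf{maximal} if $\dim\Sk(U)=n$.

If $U$ is affine with maximal boundary, then $\Delta$ is a \textbf{pseudomanifold}. This means that it is pure of dimension $n-1$, that every cell of codimension one lies in exactly two facets, and that any two facets are joined by a chain of adjacent facets. Indeed, $U$ has a dlt Calabi--Yau model by \cite{BCHM10}, and $\Delta$ is PL-homeomorphic to the dual complex of that model by \cite{dFKX17}. For the latter complex see \cite{KX16} and \cite[\S1]{GS22}.
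\end{para}

\begin{definition}\label{def:vertex}
A \textbf{vertex} of dimension $n$ is a reduced affine scheme $V$ of finite type, with a grading $\OO(V)=\bigoplus_{d\geq0}\OO(V)_d$ such that $\OO(V)_0=\C$, satisfying the following conditions.
\begin{itemize}
\item[(V1)] Every irreducible component $V_\sigma$ is a normal toric $n$-fold, whose big torus is the complement in $V_\sigma$ of the other components.
\item[(V2)] At the generic point of each toric divisor, $V$ is a normal crossing union of two components.
\item[(V3)] Any two components are joined by a chain of components in which consecutive members share a toric divisor.
\end{itemize}
An affine variety $U=\Spec A$ \textbf{degenerates to a vertex} if there is an exhaustive multiplicative filtration $\C=A_{\leq0}\subseteq A_{\leq1}\subseteq\cdots$ of $A$ such that $\Spec(\gr A)$ is a vertex.
\end{definition}

The spectrum of the Stanley--Reisner ring of a pseudomanifold, with positive weights on the variables, is a vertex. The definition also allows singular toric components and arbitrary gluing along the toric divisors.

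\begin{para}\label{para:positive}
By a \textbf{positive pair} we mean a projective snc pair $(Y,D)$ such that $Y\setminus D$ is log CY with maximal boundary, and $D$ is the support of an effective ample divisor $H$. We also assume that intersections of components of $D$ are connected, so that $\Delta$ is simplicial. Every smooth affine log CY variety with maximal boundary has such compactifications.

Let $B(\Z)$ be the set of integral points of the cone complex $\Sk(Y\setminus D)$. For $p\in B(\Z)$, let $H(p)$ be the value of $p$ on a local equation of $H$. This function is linear on cones, and it is a positive integer for $p\neq0$. Let $\mathsf P$ be a monoid of curve classes on $Y$ containing the effective ones.
\end{para}

\begin{definition}\label{def:mirror}
A \textbf{mirror family} for a positive pair $(Y,D)$ is the spectrum of a commutative $\C[\mathsf P]$-algebra that is free with basis $\{\vartheta_p\}_{p\in B(\Z)}$, where $\vartheta_0=1$, and whose product
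\[\vartheta_{p_1}\vartheta_{p_2}=\sum_{p,\beta}c^\beta_{p_1p_2p}\,\lambda^\beta\,\vartheta_p,\qquad c^\beta_{p_1p_2p}\in\C,\]
has the following two properties.
\begin{itemize}
\item[(M1)] If $c^\beta_{p_1p_2p}\neq0$, then $\beta$ is effective and $H\cdot\beta=H(p_1)+H(p_2)-H(p)$.
\item[(M2)] The number $c^0_{p_1p_2p}$ is $1$ if $p_1$ and $p_2$ lie in a common cone and $p=p_1+p_2$. Otherwise it is $0$.
\end{itemize}
\end{definition}

Condition (M1) computes the degree of a curve from its contact orders with $D$, and (M2) is the contribution of constant curves. Both hold for the algebras of Gross--Siebert \cite[\S1]{GS19} and of Keel--Yu \cite{KY23,KY24}, where they appear as the torus equivariance of the family and the description of its central fibre.

\begin{lemma}\label{lem:mirrorvertex}
Every fibre of a mirror family degenerates to a vertex.
\end{lemma}

\begin{proof}
Let $A$ be the fibre over a homomorphism $\C[\mathsf P]\to\C$, and let $A_{\leq d}$ be the span of the $\vartheta_p$ with $H(p)\leq d$. Then $A_{\leq0}=\C$. A non-zero effective class has positive $H$-degree. So by (M1) the filtration is multiplicative, and only the terms with $\beta=0$ survive in $\gr A$. By (M2), $\gr A$ is the Stanley--Reisner ring of $\Delta$, which is a pseudomanifold by \eqref{para:logCY}.
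\end{proof}

\section{Degenerations to a vertex}\label{sec:criterion}

In this section $U=\Spec A$ is a smooth affine $n$-fold with a nowhere vanishing logarithmic form $\Omega$.

\subsection{The components of a vertex}
Suppose that $U$ degenerates to a vertex $V$. Consider the Rees algebra
\[R=\bigoplus_{d\geq0}A_{\leq d}\,s^d\subset A[s],\qquad \cU=\Spec R.\]
It is finitely generated and graded, with $R[1/s]=A[s^{\pm1}]$ and $R/sR=\OO(V)$. Since $R[1/s]$ is normal and $R/sR$ is reduced, $R$ is normal. Each component $V_\sigma$ gives a valuation $\nu_\sigma=\ord_{V_\sigma}$ of $\C(U)(s)$ with $\nu_\sigma(s)=1$. The form
\[\eta=\Omega\wedge\dlog s\]
is logarithmic, and homogeneous of degree zero.

\begin{proposition}\label{prop:lcplaces}
We have $A_\eta(\nu_\sigma)=0$ for every component $V_\sigma$.
\end{proposition}

\begin{proof}
Put $\delta=\min_\sigma A_\eta(\nu_\sigma)\geq0$. Then $s^{-\delta}\eta$ is a section of the reflexive sheaf $\omega_{\cU}(V)$. Its residue $\rho_\sigma$ along $V_\sigma$ is homogeneous of degree $-\delta$, and it is non-zero exactly when $A_\eta(\nu_\sigma)=\delta$. Write $\rho_\sigma=f_\sigma\omega_\sigma$, where $\omega_\sigma$ is an invariant volume form on the big torus of $V_\sigma$. The $\C^*$-action given by the grading preserves this torus by (V1), and so acts on it by translations. Hence $\omega_\sigma$ has degree zero and $f_\sigma$ has degree $-\delta$.

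Along the big torus both $V$ and $\cU$ are smooth, so $\rho_\sigma$ is regular there. At the generic point of a toric divisor shared by $V_\sigma$ and $V_{\sigma'}$, the scheme $V$ is Gorenstein by (V2). So $\cU$ is Gorenstein there too, and $s^{-\delta}\eta$ restricts to a section of $\omega_V$. Thus $\rho_\sigma$ and $\rho_{\sigma'}$ have at most simple poles along that divisor, with opposite residues.

The form $\omega_\sigma$ has a simple pole along every toric divisor, and $V_\sigma$ is normal. It follows that $f_\sigma$ is regular on $V_\sigma$. Some $f_\sigma$ is non-zero, so $\delta=0$ and all the $f_\sigma$ are constants. By the condition on residues, $f_\sigma\neq0$ if and only if $f_{\sigma'}\neq0$. By (V3), none of them vanishes.
\end{proof}

\subsection{Torus fibrations}\label{subsec:torus}
Suppose now that $z\colon U\to\A^1$ has general fibre $(\C^*)^{n-1}$. Put $k=\C(z)$, and let $U_{\bar k}$ be the geometric generic fibre. It is a torus, because a field isomorphism $\bar k\simeq\C$ identifies it with a very general fibre. Consider the sequence of Galois modules
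\[1\to\bar k^*\to\OO(U_{\bar k})^*\to M\to0,\qquad M\simeq\Z^{n-1}.\]
Its class lies in $H^1(k,\Hom(M,\bar k^*))$, which vanishes because $k$ is a $C_1$ field \cite[III.2]{Ser97}. So we can choose monomials $x^m$, for $m\in M$, such that $\gamma(x^m)=x^{\gamma m}$ for every element $\gamma$ of the Galois group. We denote by $x_1,\dots,x_{n-1}$ the monomials of a basis, and set
\[N=\Hom(M,\Z),\qquad T_M=\Spec\C[M].\]

Let $\Gamma\subset\mathrm{GL}(M)$ be the image of the Galois group. Let $C\to\PP^1$ be the corresponding $\Gamma$-cover, and $L=\C(C)$. Choose a polynomial $g(z)$, divisible by $z$, such that the preimage $C^\circ$ of $\{g\neq0\}\subset\A^1$ is \'etale over it and
\begin{equation}\label{eq:split}
U\times_{\A^1}C^\circ=C^\circ\times T_M.
\end{equation}
Then $M$ is $H^1$ of a general fibre, and $\Gamma$ is the monodromy group.

For a point $P\in C$ over $\infty$, the stabiliser $I\subset\Gamma$ is generated by the monodromy around $\infty$. Choose a uniformiser $t\in L$ at $P$ on which $I$ acts through a character $\chi$. This character is faithful.

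\begin{lemma}\label{lem:form}
We have $\Omega=\varphi\cdot\dlog t\wedge\dlog x_1\wedge\dots\wedge\dlog x_{n-1}$ for some $\varphi\in L^*$ with $\ord_P\varphi\geq0$.
\end{lemma}

\begin{proof}
Since $\Omega$ vanishes nowhere, the coefficient is a unit of $L[M]$, say $\varphi x^m$. The monomial valuation that is trivial on $L$ and has weight $q\in N$ has log discrepancy $\langle m,q\rangle$. This is non-negative for all $q$, so $m=0$. The divisor $\{P\}\times T_M$ then has log discrepancy $\ord_P\varphi$.
\end{proof}

\subsection{The obstruction}

\begin{theorem}[Theorem \ref{thmB}]\label{thm:criterion}
In the setting of \S\ref{subsec:torus}, if $I\neq1$, then $U$ does not degenerate to a vertex.
\end{theorem}

\begin{proof}
Assume that $U$ degenerates to a vertex $V$, and keep the notation above.

\smallskip
\emph{Step 1. A Galois cover of an open part of $\cU$.}
Let $h\geq1$ be minimal with $z\in A_{\leq h}$. Set
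\[Z=zs^h,\qquad G=g(z)\,s^{h\deg g}.\]
Both lie in $R$, and $Z$ divides $G$. Modulo $s$, the element $Z$ is non-zero and $G$ is a non-zero scalar multiple of $Z^{\deg g}$. Let $\cU'=\{G\neq0\}\subset\cU$. Its special fibre is $V'=V\cap\{Z\neq0\}$, which is non-empty because $V$ is reduced. The function $1/z=s^h/Z$ is regular on $\cU'$ and vanishes exactly on $V'$.

Let $\pi\colon\cW\to\cU'$ be the normalisation of $\cU'$ in the field $L(x_1,\dots,x_{n-1},s)$. Then $\cW$ is affine, $\cW/\Gamma=\cU'$, and there is an equivariant morphism $\cW\to C$. By \eqref{eq:split},
\[\cW\setminus\{s=0\}=C^\circ\times T_M\times\C^*.\]
Let $W$ be the reduced fibre of $\cW$ over $P$. It is open and closed in $\{s=0\}$, and it surjects onto $V'$.

\smallskip
\emph{Step 2. The components of $W$ are monomial.}
Put $e=|I|$. For $q\in N_\Q$ define a valuation $\nu_q$ by
\begin{equation}\label{eq:monomial}
\nu_q\Big(\sum f_{m,j}\,x^ms^j\Big)=\min_{f_{m,j}\neq0}\Big\{\frac he\ord_Pf_{m,j}+\langle m,q\rangle+j\Big\},\qquad f_{m,j}\in L.
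\end{equation}
Let $\nu$ be the valuation of a component of $W$, normalised by $\nu(s)=1$. It extends some $\nu_\sigma$. Since $\nu(1/z)=h$, we have $\nu(t)=h/e$. Put
\[\eta_0=\dlog t\wedge\dlog x_1\wedge\dots\wedge\dlog x_{n-1}\wedge\dlog s.\]
Proposition \ref{prop:lcplaces}, Lemma \ref{lem:form} and (\ref{para:discrepancy}.a,b) give
\[0=A_\eta(\nu)=\nu(\varphi)+A_{\eta_0}(\nu).\]
The first summand is non-negative. Apply (\ref{para:discrepancy}.c) to $C\times(\PP^1)^n$, with the divisor formed by the fibre over $P$ and the toric boundary. It shows that the second summand is non-negative, hence zero, and therefore that $\nu=\nu_q$ for some $q\in N_\Q$. We call the component $W_q$. The same argument applies over every point of $C$ above $\infty$.

\smallskip
\emph{Step 3. The map $\pi$ is \'etale along $W$.}
Suppose that $\gamma\in\Gamma$ fixes $W_q$ pointwise. Then $\gamma\in I$ and $\gamma q=q$. Choose $d>0$ with $dq\in N$. The functions $x^{dm}s^{-d\langle m,q\rangle}$, for $m\in M$, restrict to pairwise distinct rational functions on $W_q$, and $\gamma$ permutes them through its action on $M$. Hence $\gamma=1$.

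So $\pi$ is unramified at the generic point of $W_q$, and $\nu_q$ has value group $\Z$. In particular $e$ divides $h$, and $q\in N$. The function
\[T=t\,s^{-h/e}\]
has order zero along every component of $W$, and no other zeros or poles near $W$. As $\cW$ is normal, $T$ is a unit near $W$. Since $\gamma(T)=\chi(\gamma)T$ for $\gamma\in I$, the group $I$ acts freely on $W$. Elements of $\Gamma\setminus I$ move $W$ off itself. So all points of $W$ have trivial stabiliser, and $\pi$ is \'etale along $W$.

\smallskip
\emph{Step 4. The group $I$ preserves every component of $W$.}
We claim that any two components $W_q$ and $W_{q'}$ meet. Put $q''=(q+q')/2$. Every $f\in\OO(\cW)$ lies in $L[M][s^{\pm1}]$, so \eqref{eq:monomial} gives
\[\nu_{q''}(f)\geq\tfrac12\nu_q(f)+\tfrac12\nu_{q'}(f),\]
and both terms on the right are non-negative. If $W_q$ and $W_{q'}$ were disjoint in the affine variety $\cW$, we could write $1=f+f'$ with $f$ vanishing on $W_q$ and $f'$ vanishing on $W_{q'}$. Then $\nu_{q''}$ would be positive on $f$ and on $f'$, hence on $1$. This proves the claim.

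Now fix a component $V_\sigma$ that meets $V'$. By Step 3, the preimage of $V_\sigma\cap V'$ in $W$ is \'etale over a normal variety. So it is normal, and its irreducible components are disjoint. By the claim it consists of a single component $W_q$. Thus $I$ preserves $W_q$ and fixes $q$.

\smallskip
\emph{Step 5. Counting units.}
Let $V^\circ$ be the intersection of $V'$ with the big torus of $V_\sigma$, and let $W^\circ$ be its preimage in $W$. Both are affine. By (V1), $W^\circ$ is the complement in $W_q$ of the other components of $W$.

The ring $\OO(\cW)$ consists of the elements of $\OO(C^\circ)[M][s^{\pm1}]$ that have non-negative order along every component of $\{s=0\}$. By Step 2 it is graded by $M\oplus\Z$. So the torus $T_M\times\C^*$ acts on $\cW$. It preserves each component of $W$, and hence it preserves $W^\circ$.

By \eqref{eq:monomial}, the function field of $W_q$ is that of the $n$-dimensional torus with characters
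\[T^jy^m,\qquad y^m=x^ms^{-\langle m,q\rangle},\qquad (j,m)\in\Z\oplus M.\]
These characters have pairwise distinct weights because $h>0$, so $T_M\times\C^*$ acts transitively on this torus. A unit of the multigraded domain $\OO(W^\circ)$ is homogeneous. It therefore has no zeros or poles on this torus, and so it is a scalar multiple of some $T^jy^m$.

For $\gamma\in I$ we have $\gamma(T^jy^m)=\chi(\gamma)^j\,T^jy^{\gamma m}$. A unit pulled back from $V^\circ$ is $I$-invariant, so its exponent $m$ lies in $M^I$. Since $I$ acts non-trivially on $M$,
\[\operatorname{rank}\big(\OO(V^\circ)^*/\C^*\big)\leq1+\operatorname{rank}M^I\leq n-1.\]
But $V^\circ$ is a non-empty open subset of an $n$-dimensional torus, so this rank is at least $n$. This is a contradiction.
\end{proof}

\section{The counterexamples}\label{sec:examples}

\subsection{The varieties $U_n$}

\begin{theorem}[Theorem \ref{thmA}(1)]\label{thm:examples}
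The variety $U_n$ defined by \eqref{eq:Un} is a smooth, rational, simply connected affine log CY $n$-fold with maximal boundary. It does not degenerate to a vertex. In particular it is not a fibre of a mirror family.
\end{theorem}

\begin{proof}
\emph{Step 1. Smoothness and topology.}
The $i$-th equation defines a smooth surface $S_i\subset\A^3$, fibred in conics over the $z$-line, and $U_n$ is the fibre product of the $S_i$. Each $S_i\to\A^1$ is flat and has exactly one critical point, a node of the fibre at $a_i=b_i=0$. The critical values are $3$ for $i=1$, then $-1$ for $i=2$, and $-i$ for $i\geq3$. They are distinct, so $U_n$ is smooth. It is irreducible because it is flat over $\A^1$ with irreducible general fibre.

Each $S_i$ has a section, namely $(a_i,b_i)=(1,1)$ for $i\leq2$ and $(a_i,b_i)=(1,z+i)$ for $i\geq3$. Hence $U_n$ is rational, and every fibre of $z$ has a smooth point. By \cite[Lemma 1.5]{Nor83}, $\pi_1(U_n)$ is generated by the fundamental group of a general fibre, that is, by one loop in each conic. The sections embed $S_i$ in $U_n$. The $i$-th loop is the vanishing cycle of the node of $S_i\to\A^1$, so it is contractible in $S_i$. Thus $\pi_1(U_n)=1$.

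\smallskip
\emph{Step 2. Splitting the fibration.}
Make the base change $z=w^2+w^{-2}$, and put $r_1=w-w^{-1}$ and $r_2=w+w^{-1}$. Then $r_1^2=z-2$ and $r_2^2=z+2$, and the first two equations read $a_i^2-r_i^2b_i^2=1-r_i^2$. Set
\[x_i=\frac{a_i+r_ib_i}{1+r_i},\quad\text{so that}\quad x_i^{-1}=\frac{a_i-r_ib_i}{1-r_i}\qquad(i=1,2),\]
and $x_j=a_j$ for $j\geq3$. These functions identify the generic fibre over $\C(w)$ with a split torus. The Galois group $\Gamma\simeq(\Z/2)^2$ is generated by
\[\gamma_1\colon(w,x_1)\mapsto(w^{-1},x_1^{-1}),\qquad\gamma_2\colon(w,x_2)\mapsto(-w^{-1},x_2^{-1}),\]
where the remaining coordinates are fixed. The point $w=0$ lies over $z=\infty$. Its stabiliser is generated by $\gamma_1\gamma_2$, which inverts $x_1$ and $x_2$. So the monodromy around $\infty$ is non-trivial.

\smallskip
\emph{Step 3. The volume form.}
As a smooth complete intersection, $U_n$ carries the nowhere vanishing residue form
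\[\Omega=dz\wedge\frac{db_1}{a_1}\wedge\frac{db_2}{a_2}\wedge\bigwedge_{j\geq3}\frac{da_j}{a_j}.\]
We have $dz=2r_1r_2\dlog w$, and $\dlog x_i\equiv r_i\,db_i/a_i$ modulo $dz$ for $i=1,2$. Therefore
\[\Omega=2\dlog w\wedge\dlog x_1\wedge\dots\wedge\dlog x_{n-1}.\]
By \eqref{para:discrepancy}, $\Omega$ is logarithmic, and every divisorial valuation that is monomial in $w,x_1,\dots,x_{n-1}$ has log discrepancy zero.

Let $f\Omega^m$ be a logarithmic pluricanonical form on $U_n$. Then $f$ lies in $\OO(U_n)\subset\C(w)[x_1^{\pm1},\dots,x_{n-1}^{\pm1}]$, and $v(f)\geq0$ for all these monomial valuations $v$. Those with $v(w)=0$ force $f\in\C(w)^\Gamma=\C(z)$. Since $z$ is surjective, $f\in\C[z]$. A valuation with $v(w)\neq0$ has $v(z)<0$, so $f$ is constant. Thus $U_n$ is log CY.

The group $\Gamma$ acts on $(\PP^1)^n$ freely in codimension one, preserving the toric boundary. By \cite[Theorem F]{MMS22}, the skeleton of a quasi-\'etale finite quotient of a log canonical pair is the quotient of the skeleton. Hence $\Sk(U_n)\simeq\R^n/\Gamma$, and the boundary is maximal.

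\smallskip
The last two assertions now follow from Theorem \ref{thm:criterion} and Lemma \ref{lem:mirrorvertex}.
\end{proof}

\subsection{Deformations}

\begin{theorem}[Theorem \ref{thmA}(2)]\label{thm:deformations}
Let $(\cX,\cD)\to S$ be a projective family of pairs, snc over a smooth connected quasi-projective base. Suppose that the fibre $(X_0,D_0)$ is a compactification of $U_n$ on which $z$ extends to a morphism to $\PP^1$. Then no affine member $U_\tau=X_\tau\setminus D_\tau$ of the family degenerates to a vertex.
\end{theorem}

\begin{proof}
After a finite \'etale base change, the components of $\cD$ have irreducible fibres $D_{i,\tau}$. The pairs $(X_\tau,D_\tau)$ are all diffeomorphic. As $X_0$ is rational, $b_1(X_\tau)=0$, so line bundles on $X_\tau$ are determined by their integral Chern classes. Hence the relation $K_{X_0}+D_0\sim\sum n_iD_{i,0}$, with $n_i\geq0$, persists on every fibre. So $U_\tau$ has a nowhere vanishing logarithmic form $\Omega_\tau$. It remains to construct a function on $U_\tau$ as in Theorem \ref{thmB}.

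\smallskip
\emph{Step 1. The function $z$ deforms.}
Write $E_0=z^*(\infty)=\sum e_iD_{i,0}$, and put $E_\tau=\sum e_iD_{i,\tau}$. The divisor $E_0$ is connected. Since $z$ has a section, we may assume $e_1=1$. Fix a relatively ample class $H$. By Zariski's lemma, the form $(F,F')\mapsto F\cdot F'\cdot H^{n-2}$ on divisors supported on $E_0$ is negative semidefinite, with kernel $\Q E_0$. The same holds for $E_\tau$, because intersection numbers are constant.

Let $f\in H^0(X_\tau,\OO(E_\tau))$ be non-constant, with polar divisor $F_\infty$ and zero divisor $F_0$. Then
\[F_\infty^2\cdot H^{n-2}=F_\infty\cdot F_0\cdot H^{n-2}\geq0.\]
So equality holds, $F_\infty$ is proportional to $E_\tau$, and $F_0$ is disjoint from $F_\infty$. Since $e_1=1$, we have $F_\infty=E_\tau$. In particular $f$ trivialises $\OO(E_\tau)$ along $D_{1,\tau}$. Restricting sections to $D_{1,\tau}$ shows that $h^0(\OO(E_\tau))\leq2$.

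The general fibre of $z\colon X_0\to\PP^1$ is rational, so $R^1z_*\OO_{X_0}=0$ by \cite[Theorem 7.1]{Kol86}. Thus $H^1(X_0,\OO(E_0))=0$, and $h^0(\OO(E_\tau))=2$ near $\tau=0$. By semicontinuity and the upper bound, this holds for all $\tau$. Shrink $S$ to an open set containing $0$ and the point under consideration. By Grauert's theorem we obtain a family of morphisms
\[z_\tau\colon X_\tau\to\PP^1,\qquad z_\tau^*(\infty)=E_\tau,\qquad z_0=z.\]

\smallskip
\emph{Step 2. The monodromy is constant.}
Near a point of the polar divisor, $1/z_\tau$ is a monomial in relative analytic coordinates adapted to $\cD$. So, locally uniformly in $\tau$, the map $z_\tau$ and its restrictions to the strata have no critical values in a punctured neighbourhood of $\infty$. The locus in $\A^1\times S$ over which $(\cX,\cD)$ is a family of snc pairs is Zariski open, hence connected, and it contains these punctured neighbourhoods. Therefore the monodromy around $\infty$ is non-trivial for every $\tau$, and the general fibres of all the $z_\tau$ are deformations of one another as snc pairs.

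\smallskip
\emph{Step 3. The fibres are tori.}
Suppose that $U_\tau$ is affine, and let $F$ be a general fibre of $z_\tau\colon U_\tau\to\A^1$. By Step 2, $b_1(F)=n-1$ and the compactification of $F$ has $b_1=0$. So the quasi-Albanese map has the form $\alpha\colon F\to(\C^*)^{n-1}$.

The numerical dimension of the log canonical divisor is constant in snc families \cite[Theorem 1.8]{HMX13}, and it is zero for a torus. Moreover $F$ carries the nowhere vanishing logarithmic form $\Omega_\tau/dz_\tau$. Hence $F$ has logarithmic Kodaira dimension zero. By Kawamata's theorem \cite[Corollary 29]{Kaw81}, $\alpha$ is birational.

The pullback by $\alpha$ of the invariant volume form is logarithmic, so it is a multiple of $\Omega_\tau/dz_\tau$. Thus $\alpha$ is \'etale, and therefore an open immersion. Since $F$ is affine, its complement is empty or a hypersurface. A hypersurface would increase $b_1$, so $F\simeq(\C^*)^{n-1}$. Theorem \ref{thm:criterion} now applies.
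\end{proof}

\begin{remark}\label{rmk:scope}
Near $z=\infty$, the threefold $U_3$ is the quotient of $\{0<|w|<\epsilon\}\times(\C^*)^2$ by $(w,x_1,x_2)\mapsto(-w,x_1^{-1},x_2^{-1})$. Adding the divisor $w=0$ creates four terminal points of type $\frac12(1,1,1)$. So the natural minimal models of our examples are singular at infinity. We prove nothing about the conjecture restricted to varieties that have a smooth compactification with snc anticanonical boundary.
\end{remark}

\begin{remark}[Relation to other work I]
Blum and Liu \cite{BL26} construct valuatively independent bases in the Calabi--Yau setting without assuming that the variety is a mirror. Theorem \ref{thm:examples} limits what can be asked of any such basis. No basis of $\OO(U_n)$ multiplies, to leading order for a positive filtration, like the monomials of the Stanley--Reisner ring of a pseudomanifold.
\end{remark}

\section{Homological mirror symmetry}\label{sec:HMS}

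Equivalences in this section are quasi-equivalences of $\C$-linear dg or $A_\infty$-categories. They preserve the Hochschild cohomology ring $HH^0$. For a variety $X$, the natural map $HH^0(\Perf X)\to\End(\OO_X)=\OO(X)$ is an isomorphism \cite[\S8]{Toe07}.

\begin{corollary}[Theorem \ref{thmC}(1)]\label{cor:Bside}
Let $U$ be $U_n$ or $U_n^\flat$, and let $(Y,D)$ be a positive pair with $K_Y+D\sim0$. Then $\OO(U)$ is not isomorphic to $SH^0(Y\setminus D;\C)$, and $\Perf(U)$ is not equivalent to $\mathcal W(Y\setminus D)$.
\end{corollary}

\begin{proof}
The variety $U$ does not degenerate to a vertex. For $U_n$ this is Theorem \ref{thm:examples}, and for $U_n^\flat$ it is Theorem \ref{thm:criterion} applied to $z=w^2$. On the other hand, by Pomerleano's theorem \cite{Pom21} (see also \cite{GP20}), $SH^0(Y\setminus D;\C)$ has a positive filtration whose associated graded ring is the Stanley--Reisner ring of the dual complex of $D$. This proves the first assertion. The second follows from the ring isomorphism $HH^0(\mathcal W(Y\setminus D))\simeq SH^0(Y\setminus D;\C)$ of \cite{Gan13,CDGG24}.
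\end{proof}

\begin{proposition}[Theorem \ref{thmC}(2)]\label{prop:Aside}
The category $\mathcal W(U_n^\flat)$, graded by the invariant volume form, is not equivalent to $\Perf(X)$ for any variety $X$.
\end{proposition}

\begin{proof}
The plurisubharmonic function $(\log|w|)^2+\sum(\log|x_i|)^2$ is $\iota$-invariant. It identifies $U_n^\flat$ with the cotangent bundle of $Q=(S^1)^n/\iota$. The Liouville manifold of a Stein manifold does not depend on the choice of such a function \cite[Chapter 11]{CE12}. The manifold $Q$ is the product of an orientable flat $3$-manifold and a torus, so it is aspherical and spin. By Abouzaid's theorems \cite{Abo11,Abo12},
\[\mathcal W(U_n^\flat)\simeq\Perf(\Lambda),\qquad\Lambda=\C[\pi_1(Q)].\]

Here $\pi_1(Q)=\Z^{n-1}\rtimes\Z$, where a generator $\xi$ of $\Z$ acts by $\operatorname{diag}(-1,-1,1,\dots,1)$. So $\Lambda$ is a skew Laurent ring over a domain, and hence a domain. Its centre is
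\[\mathcal Z=HH^0(\Lambda)=\C[\Z^{n-1}]^{\xi}[\xi^{\pm2}].\]
Let $K$ be the fraction field of $\mathcal Z$. Then $\Lambda\otimes_{\mathcal Z}K$ is a domain of dimension $4$ over $K$, so it is a division algebra.

Let $\mathcal E$ be a perfect $\Lambda$-module. Then $\mathcal E\otimes_{\mathcal Z}K$ is a sum of shifted free modules over this division algebra. Therefore the degree zero endomorphisms
\[\End(\mathcal E)\otimes_{\mathcal Z}K=\End(\mathcal E\otimes_{\mathcal Z}K)\]
have dimension divisible by $4$ over $K$. An equivalence with $\Perf(X)$ would give an object $\mathcal E$, corresponding to $\OO_X$, for which $\mathcal Z\to\End(\mathcal E)$ is an isomorphism. For that object the dimension is $1$, a contradiction.
\end{proof}

\begin{remark}[Relation to other work II]
There is a familiar heuristic behind these examples, which the proofs do not use. The torus fibration $U_n^\flat\to\R^n/\iota$ given by the logarithms of the absolute values has double fibres over the fixed locus of $\iota$, and $U_n$ has the same structure near $z=\infty$. A torus fibration without a section should be dual to a space carrying a gerbe; see Hausel--Thaddeus \cite{HT03} and Donagi--Pantev \cite{DP08}. Accordingly, Pomerleano assumes the existence of a homological section when he shows that the wrapped Fukaya category is a categorical crepant resolution of $\Spec SH^0$ \cite{Pom21}. The division algebra in Proposition \ref{prop:Aside} represents such a gerbe at the generic point. This suggests that a corrected double mirror conjecture should concern log CY varieties equipped with Brauer classes.
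\end{remark}

\end{document}
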